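\documentclass[10pt]{amsart}
\theoremstyle{plain}
\usepackage{amsmath, amssymb, hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{conj}[lemma]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\hfhat}{\widehat{HF}}
\newcommand{\hfk}{\widehat{HFK}}
\newcommand{\Slbar}{\overline{Sl}}
\newcommand{\gr}{\mathrm{gr}}

\title{L-space fillings of manifolds with many boundary tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gillespie showed that all non-longitudinal fillings of a rational homology solid torus are L-spaces exactly when it has genus $0$ and one L-space filling. We extend this to any number of boundary tori. If the L-space fillings are dense, then every rational homology sphere filling is an L-space. This happens exactly when there is one L-space filling and, apart from $T^2\times I$ summands, each boundary torus bounds a non-separating planar surface. A version of the theorem for the rank of Floer homology needs no L-space filling. We construct hyperbolic examples with any number of cusps, and determine the possible orders of their longitudes.
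\end{abstract}
\maketitle

\section{Introduction}

A rational homology sphere $Z$ always satisfies $\dim\hfhat(Z)\geq |H_1(Z)|$, and it is an \emph{L-space} if equality holds. The search for a topological description of these manifolds is guided by a conjecture of Boyer, Gordon and Watson.

\begin{conj}[\cite{BGW}]
Among irreducible rational homology spheres, the L-spaces are exactly those whose fundamental groups have no left-ordering.
\end{conj}

It is therefore useful to know which Dehn fillings of a fixed manifold are L-spaces. For a rational homology solid torus, Rasmussen and Rasmussen \cite{RR} described the set of such fillings, and Gillespie \cite[Theorem 1.2]{Gil} determined when it is as large as possible. Every non-longitudinal filling is an L-space if and only if some filling is an L-space and the second relative homology is generated by a planar surface. Such manifolds are called \emph{generalized solid tori}. Hanselman, Rasmussen and Watson described them in terms of immersed curves \cite[Theorem 27]{HRW2}, and Alishahi, Lidman and Lipshitz \cite{ALL} proved a version of Gillespie's theorem that needs no L-space filling (Theorem \ref{thm:ALL} below).

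All of this concerns a single boundary torus. For several tori, L-space fillings have been studied in particular families \cite{Liu, GN, SR, SZ}, and Gillespie found manifolds with two boundary tori all of whose rational homology sphere fillings are L-spaces \cite[Theorem 1.6]{Gil}. We will characterize the manifolds with this property, for any number of boundary tori.

By a \emph{link exterior} we mean the exterior $Y$ of a link in a rational homology sphere. Write $\partial Y=T_1\sqcup\dots\sqcup T_n$. The set $Sl(Y)$ of multislopes is the set of rational points of the torus $\Slbar(Y)=\prod_i \mathbb{P}(H_1(T_i;\R))$. The fillings with $b_1>0$ are the rational points of a hypersurface $\bB(Y)\subset\Slbar(Y)$, and we set
\[\lL(Y)=\{\alpha\in Sl(Y) \mid Y(\alpha)\text{ is an L-space}\}.\]
We say that $T_i$ has \emph{genus $0$} if $Y$ contains a connected, non-separating, properly embedded planar surface with boundary in $T_i$. Its slope $l_i$ is the \emph{longitude} of $T_i$, and has finite order $g_i$ in $H_1(Y)$. We say that $Y$ has \emph{genus $0$} if all of its boundary tori do; this includes closed rational homology spheres. The surfaces for different tori are allowed to intersect.

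\begin{theorem}\label{thm:main}
For a link exterior $Y$, the following are equivalent.
\begin{enumerate}
\item $\lL(Y)=Sl(Y)-\bB(Y)$.
\item $\lL(Y)$ is dense in $\Slbar(Y)$.
\item $Y$ has an L-space filling, and is the connected sum of a manifold of genus $0$ and $k\geq 0$ copies of $T^2\times I$.
\end{enumerate}
When they hold, the planar surface at each torus $T_i$ of genus $0$ can be chosen to have exactly $g_i$ boundary components, coherently oriented.
\end{theorem}

For $n=1$ this is Gillespie's theorem. The L-space filling in (3) cannot be omitted, as one sees by summing a solid torus with a rational homology sphere that is not an L-space, and we do not give a topological criterion for its existence.

We deduce Theorem \ref{thm:main} from a result that applies to every link exterior. For $\alpha\in Sl(Y)-\bB(Y)$, put
\[\bar r(\alpha)=\dim\hfhat(Y(\alpha))\,/\,|H_1(Y(\alpha))|.\]
Fix a prime decomposition of $Y$. Let $\bB_0(Y)\subset\bB(Y)$ consist of the real multislopes that either use the longitude on some torus of genus $0$, or use the same slope at both ends of some $T^2\times I$ summand.

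\begin{theorem}\label{thm:rank}
Let $Y$ be a link exterior.
\begin{enumerate}
\item[(a)] The function $\bar r$ does not depend on the slopes on the tori of genus $0$, or on the slopes on the $T^2\times I$ summands.
\item[(b)] It tends to infinity at each point of an open dense subset of $\bB(Y)-\bB_0(Y)$.
\item[(c)] If $Y$ is the connected sum of a manifold of genus $0$ and copies of $T^2\times I$, then $\bar r$ is constant. Otherwise, for each $C$, there is a nonempty open set of multislopes on which $\bar r>C$.
\end{enumerate}
\end{theorem}

The exceptional set in (b) can be nonempty. For the Whitehead link $\bB_0$ is empty, but the lens space surgeries $(x,\infty)$ accumulate at $(0,\infty)\in\bB$.

For links in $S^3$ the answer is very restrictive.

\begin{cor}\label{cor:S3}
A link in $S^3$ has a dense set of L-space surgeries if and only if it is a split union of unknots and Hopf links.
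\end{cor}

We also show that allowing boundary components of higher genus, filled with handlebodies, produces no further examples (Proposition \ref{prop:higher}).

In other rational homology spheres there are many examples. By Theorem \ref{thm:main} the hyperbolic ones have genus $0$, and we can say exactly which orders $g_i$ occur.

\begin{theorem}\label{thm:hyp}
Let $n\geq1$, and let $g_1,\dots,g_n$ be positive integers. There is a hyperbolic link exterior with $n$ cusps, all of whose rational homology sphere fillings are L-spaces, and whose longitudes have orders $g_1,\dots,g_n$, if and only if every $g_i\geq3$. In that case there are examples of arbitrarily large volume.
\end{theorem}

Even for $n=1$, this contrasts with the behaviour of knots in $S^1\times S^2$. Baldwin and Sivek \cite{BS} proved that a hyperbolic generalized solid torus with longitudinal filling $S^1\times S^2$ has longitude of order at least $5$. Other examples with one boundary torus are studied in \cite{LW, GLL}.

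\section{Manifolds of genus zero}

We begin with conventions. Three-manifolds are compact, connected and oriented, and connected sums are taken in the interior. Floer homology has coefficients in $\F=\Z/2$; the results we quote from \cite{RR, Gil} hold with these coefficients.

Let $Y$ be a link exterior with $n$ boundary tori. Then $b_1(Y)=n$, and the boundary map $H_2(Y,\partial Y)\to H_1(\partial Y)$ is injective. For $\alpha_i\in H_1(T_i;\R)$, let
\[D(\alpha_1,\dots,\alpha_n)=|\mathrm{Tors}\,H_1(Y)|\cdot\det(\alpha_1,\dots,\alpha_n),\]
with the determinant taken in a basis of $H_1(Y)/\mathrm{Tors}$. This is a nonzero multilinear form, and $\bB=\bB(Y)$ is its zero set. If the $\alpha_i$ are primitive and $D(\alpha)\neq0$, then $|D(\alpha)|=|H_1(Y(\alpha))|$. Suppose that we fix all slopes but the $i$th, and that $D$ does not vanish identically in the remaining variable. Then filling those $n-1$ tori gives a rational homology solid torus, whose homological longitude is the zero of $D$ in that variable.

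The torus $T_i$ has genus $0$ if and only if filling $T_i$ alone, along some slope, creates a non-separating sphere. Indeed, a planar surface can be capped off. Conversely, $Y$ contains no non-separating closed surface, so a non-separating sphere in the filling must meet the filling solid torus, and can be made to meet it in meridian discs. The slope in question is $l_i$. It is the only slope on $T_i$ of finite order in $H_1(Y)$, and $D$ is divisible by $\alpha_i\cdot l_i$. Finally, a connected non-separating surface represents a primitive class. So if its boundary consists of $g$ coherently oriented copies of $l_i$, then $g=g_i$.

\begin{figure}[ht]
\begin{center}
\begin{tabular}{|l|l|}
\hline
$Y$ & a link exterior, with boundary tori $T_1,\dots,T_n$\\ \hline
$l_i$, $g_i$ & the longitude of a torus $T_i$ of genus $0$, and its order\\ \hline
$M$, $l$ & a rational homology solid torus, and its homological longitude\\ \hline
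$D$, $\bB$ & the determinant form, and its zero set\\ \hline
$\bB_0$ & the part of $\bB$ due to planar surfaces and $T^2\times I$ summands\\ \hline
$r$, $\bar r=r/|D|$ & the rank function, and its normalization\\ \hline
\end{tabular}
\end{center}
\caption{Notation}
\end{figure}

Our starting point is the following theorem about one boundary torus.

\begin{theorem}[{\cite[Theorem 1.1 and Proposition 1.2]{ALL}}]\label{thm:ALL}
Let $M$ be a rational homology solid torus with longitude $l$, and let $\mu\cdot l=1$. Then $\dim\hfhat(M(\mu+kl))$ is independent of $k\in\Z$ if and only if $M(l)$ contains a non-separating sphere.
\end{theorem}

\begin{lemma}\label{lem:seminorm}
There is a seminorm $\|\cdot\|_M$ on $H_1(\partial M;\R)$ such that $\|\alpha\|_M=\dim\hfhat(M(\alpha))$ for every primitive $\alpha\neq\pm l$. Moreover, $\|l\|_M=0$ if and only if $M(l)$ contains a non-separating sphere.
\end{lemma}

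\begin{proof}
By \cite{HRW1}, the bordered invariant of $M$ is a finite collection of immersed closed curves $\gamma_j$ in the once-punctured torus, with local systems of dimensions $d_j$. Each $\gamma_j$ is homologous to a multiple of $l$. So if $\alpha\neq\pm l$, none of them is homotopic to a multiple of a line $L_\alpha$ of slope $\alpha$, and the pairing theorem of \cite{HRW1} gives
\[\dim\hfhat(M(\alpha))=\sum_j d_j\, i(\gamma_j,L_\alpha),\]
where $i$ is the geometric intersection number. Pull $\gamma_j$ tight in a flat metric. It becomes either a straight closed curve, which we regard as a single edge, or a polygonal path with corners at the puncture. A straight line missing the puncture meets it minimally, so $i(\gamma_j,L_\alpha)=\sum_v|\alpha\cdot v|$, where $v$ runs over the edges. This expression is a seminorm in $\alpha$.

A seminorm is constant on $\mu+\Z l$ exactly when it vanishes on $l$, so the last assertion follows from Theorem \ref{thm:ALL}.
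\end{proof}

To compare fillings that differ on several tori, we adapt the classical fact that a separately convex function is locally Lipschitz.

\begin{lemma}\label{lem:cont}
There is a continuous function $r:\prod_i H_1(T_i;\R)\to[0,\infty)$, absolutely homogeneous of degree one in each variable, such that $r(\alpha)=\dim\hfhat(Y(\alpha))$ whenever the $\alpha_i$ are primitive and $D(\alpha)\neq0$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the dense set of rational points with $D\neq0$, and define $r$ on $\Omega$ by homogeneity. Given $\alpha\in\Omega$, vary only the $i$th coordinate. By Lemma \ref{lem:seminorm}, $r$ is then the restriction of a seminorm $\|\cdot\|_{\alpha,i}$ on $H_1(T_i;\R)$.

In each $H_1(T_i;\R)$ fix a norm $|\cdot|$ and three pairwise independent integral vectors $e_i^1,e_i^2,e_i^3$. There is a constant $c$ such that any $v$ is a combination of any two of these, with coefficients of total absolute value at most $c|v|$. At least two of the three points obtained from $\alpha$ by replacing $\alpha_i$ with some $e_i^a$ lie in $\Omega$. Hence
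\[\|v\|_{\alpha,i}\leq c\,|v|\,\max_a\, r(\alpha_1,\dots,e_i^a,\dots,\alpha_n),\]
where the maximum is over those points that lie in $\Omega$. Apply this inequality again in each of the other coordinates, with $v=\alpha_j$. We arrive at the values of $r$ on a fixed finite set, so
\[\|v\|_{\alpha,i}\leq C\,|v|\prod_{j\neq i}|\alpha_j|\]
for a constant $C$. On a bounded subset of $\Omega$, this is a Lipschitz bound for $r$ between points that differ in one coordinate.

Now let $\alpha,\alpha'\in\Omega$ be arbitrary. Choose a rational $\beta$, as close to $\alpha$ as we like, so that every point obtained by mixing the coordinates of $\beta$ with those of $\alpha$, or with those of $\alpha'$, lies in $\Omega$. This only excludes the zeros of finitely many nonzero polynomials in $\beta$. Passing from $\alpha$ to $\beta$ to $\alpha'$ one coordinate at a time, we see that $r$ is Lipschitz on bounded subsets of $\Omega$. It therefore extends continuously.
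\end{proof}

We next look for fillings in $\bB$ with no non-separating sphere. The following is a standard consequence of geometrization.

\begin{lemma}\label{lem:irred}
Let $X$ be an irreducible manifold whose boundary is a union of tori, other than $S^1\times D^2$ and $T^2\times I$. For each boundary torus $T$ there is a closed countable set $E_T\subset\mathbb{P}(H_1(T;\R))$ with the following property. Filling any collection of boundary tori along slopes outside the sets $E_T$ gives an irreducible manifold with incompressible boundary.
\end{lemma}

\begin{proof}
The boundary of $X$ is incompressible. Each JSJ piece meeting it is hyperbolic or Seifert fibred, and is neither $S^1\times D^2$ nor $T^2\times I$. It is enough to arrange that each filled piece is irreducible with incompressible boundary.

For a hyperbolic piece, Thurston's Dehn filling theorem \cite{Th} provides finite sets $E_T$. For a Seifert piece, let $E_T$ consist of the slopes at distance at most one from the fibre slope. This set is closed, since it accumulates only at the fibre slope. Filling along any other slope replaces a boundary circle of the base orbifold by a cone point. If the base is planar, its cone points and boundary circles number at least three in total, both before and after filling. Hence the new base is not a disc with at most one cone point, a sphere with at most two, or $\mathbb{RP}^2$ with none. These are the only bases of orientable Seifert manifolds that are reducible or have compressible boundary.
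\end{proof}

Call $\alpha\in Sl(Y)$ \emph{good} if $Y(\alpha)$ contains no non-separating sphere and, for some $i$, filling all tori except $T_i$ along $\alpha$ gives a rational homology solid torus with longitude $\alpha_i$. Good multislopes lie in $\bB-\bB_0$.

\begin{lemma}\label{lem:good}
The good multislopes are dense in $\bB-\bB_0$.
\end{lemma}

\begin{proof}
We first record a consequence of Lemma \ref{lem:irred}. Let $X$ have toral boundary and no non-separating sphere, so that its prime summands are irreducible. Call a multislope on $X$ \emph{generic} if it fills no $S^1\times D^2$ or $T^2\times I$ summand to $S^1\times S^2$, and avoids the sets $E_T$ on the other summands. These conditions define a dense open set. A generic filling is a connected sum of irreducible manifolds, so it has no non-separating sphere.

The set $\bB_0$ is closed. Let $U=\prod_j U_j$ be a product of small open intervals that meets $\bB$ and misses $\bB_0$. We must find a good point in $U$. In rational affine coordinates $x_j$ on the $U_j$, the form $D$ is a nonzero polynomial of degree at most one in each variable. It is harmonic and has a zero in $U$, so it takes both signs on $U$. Moving one coordinate at a time between suitably perturbed points, we find two points of $U$ that differ in a single coordinate $x_i$ and at which $D$ has opposite signs.

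Write $D=ax_i+b$, where $a$ and $b$ are polynomials in the remaining coordinates $x'$. There is then a nonempty connected open set $U'\subset\prod_{j\neq i}U_j$ on which $a\neq0$ and $\lambda=-b/a$ takes values in $U_i$. For rational $x'\in U'$, filling along $x'$ gives a rational homology solid torus with longitude $\lambda(x')$. It remains to choose $x'$ so that the longitudinal filling has no non-separating sphere.

Suppose first that $\lambda$ is a constant $c$, necessarily rational. Let $X$ be the result of filling $T_i$ along $c$. If $X$ had a non-separating sphere, then $T_i$ would have genus $0$ with $l_i=c$, and $U$ would meet $\bB_0$. So it has none, and we take any rational $x'\in U'$ that is generic for $X$.

Suppose instead that $\lambda$ is not constant. Then its level sets are nowhere dense. By the Baire category theorem, the preimage under $\lambda$ of a closed countable set is closed and nowhere dense. So we can choose a rational $x'\in U'$ such that the multislope $(\lambda(x'),x')$ avoids all of the sets $E_T$ for $Y$. This multislope is not in $\bB_0$, so it fills no $S^1\times D^2$ or $T^2\times I$ summand of $Y$ to $S^1\times S^2$. Hence it is generic for $Y$.
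\end{proof}

We can now prove the two main theorems.

\begin{proof}[Proof of Theorem \ref{thm:rank}]
(a) A $T^2\times I$ summand contributes a lens space or $S^3$ summand to each rational homology sphere filling, and this does not affect $\bar r$. Let $T_i$ have genus $0$, let $\alpha\in Sl(Y)-\bB$, and let $M$ be obtained by filling the other tori along $\alpha$. The longitude of $M$ is $l_i$, and $M(l_i)$ has a non-separating sphere. By Lemma \ref{lem:seminorm}, $\|l_i\|_M=0$. Thus $r$ and $|D|$, as functions of $\alpha_i$, are both constant multiples of $|\alpha_i\cdot l_i|$. So we may replace $\alpha_i$ by any slope other than $l_i$ without changing $\bar r$.

(b) Let $\alpha$ be good, and let $M$ be the corresponding rational homology solid torus. By Lemma \ref{lem:seminorm} and continuity, $r(\alpha)=\|\alpha_i\|_M>0$. Lemmas \ref{lem:cont} and \ref{lem:good} now show that $r>0$ on an open dense subset of $\bB-\bB_0$. At each point of this subset, $\bar r=r/|D|$ tends to infinity.

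(c) The first assertion follows from (a). For the second, it is enough by (b) to show that $\bB=\bB_0$ forces $Y$ to have the stated form. Suppose that $T_i$ neither has genus $0$ nor lies in a $T^2\times I$ summand. Then membership of $\bB_0$ does not depend on $\alpha_i$. Starting from a point outside $\bB$, and moving $\alpha_i$ to the zero of $D$, we reach a point of $\bB-\bB_0$.

So if $\bB=\bB_0$, we can write $Y=Y_0\,\#\,k(T^2\times I)$, where each torus $T_i\subset\partial Y_0$ has genus $0$ in $Y$. Filling $T_i$ along $l_i$ creates an $S^1\times S^2$ summand. By uniqueness of prime decompositions, this is a summand of the corresponding filling of $Y_0$. Hence $Y_0$ has genus $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A rational homology sphere filling is an L-space exactly when $\bar r=1$. Theorem \ref{thm:rank}(c) gives $(3)\Rightarrow(1)$ and $(2)\Rightarrow(3)$, and $(1)\Rightarrow(2)$ holds because $D$ is nonzero.

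For the last assertion we may replace $Y$ by the prime summand containing $T_i$. This still has genus $0$ and satisfies (1). If it is a solid torus, take a meridian disc. Otherwise it has incompressible boundary, and it is not $T^2\times I$. Let $S$ be a Thurston norm minimizing surface for the class with boundary $g_il_i$. After discarding trivial components, capping off inessential boundary curves and tubing together oppositely oriented ones, we may assume that $\partial S$ consists of $g_i$ coherently oriented copies of $l_i$.

We use a theorem of Gabai \cite[Corollary 2.4]{Gab} (see also \cite{BT}). In a Haken manifold with toral boundary, a norm minimizing surface that misses a boundary torus remains norm minimizing in all but finitely many fillings of that torus. Fill the tori $T_j$ with $j\neq i$ one at a time, avoiding these exceptional slopes, the longitudes $l_j$, and the sets $E_{T_j}$ of Lemma \ref{lem:irred}. We obtain an irreducible rational homology solid torus $M$, with incompressible boundary, in which $S$ is norm minimizing. The order of $l_i$ is still $g_i$, since the filling slopes are independent in $H_1(Y;\Q)$. So $S$ generates $H_2(M,\partial M)$.

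Every non-longitudinal filling of $M$ is an L-space. By \cite[Theorem 2.3]{Gil}, together with \cite[Theorem 1.6 and Corollary 2.3]{RR}, the generator therefore has norm at most $g_i-2$. Since $l_i$ has order $g_i$, all of $\partial S$ lies on one component of $S$. If that component has genus $h$, then $2h+g_i-2\leq g_i-2$, so $h=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:S3}]
The exterior has torsion-free first homology, so $g_i=1$ for every torus of genus $0$. If the L-space surgeries are dense, the planar surfaces in Theorem \ref{thm:main} are thus discs, and the corresponding components are split unknots. Each $T^2\times I$ summand is the exterior of a split Hopf link. The converse is clear.
\end{proof}

Finally, we consider boundary components of higher genus.

\begin{prop}\label{prop:higher}
Let $Y$ have a boundary component $F$ of genus at least two. Suppose that some rational homology sphere $Z$ is obtained by capping off $\partial Y$ with handlebodies. Then $\dim\hfhat/|H_1|$ is unbounded on the rational homology spheres obtained in this way.
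\end{prop}

\begin{proof}
Let $\sigma$ be the rational Seifert form of $F\subset Z$, defined by pushing the first argument into the handlebody. Choose standard curves $x_1,y_1,x_2,y_2$ on $F$, with the $x_i$ bounding discs in the handlebody. We can orient them so that $\sigma(x_i,\cdot)=0$ and $\sigma(y_j,x_i)=\delta_{ij}$. Write $s_{ij}=\sigma(y_i,y_j)$, so that $s_{12}=s_{21}$.

The classes $y_1+(k+1)x_2$ and $y_2+kx_1$ have intersection number $\pm1$, so they span the homology of a one-holed torus in $F$. Its Seifert matrix has determinant
\[s_{11}s_{22}-(s_{12}+k)(s_{12}+k+1),\]
which is nonzero for large $k$. Its boundary $K$ is then a null-homologous knot with nonconstant Alexander polynomial. The zero surgery on $K$ has no non-separating sphere, since otherwise its infinite cyclic cover would have trivial rational first homology. By Lemma \ref{lem:seminorm}, the rank of $\hfhat$ of $1/j$ surgery on $K$ tends to infinity with $j$. These surgeries have the same homology as $Z$, and each is obtained by regluing the handlebody with a power of the Dehn twist along $K$.
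\end{proof}

\section{Theta curves}

To apply Theorem \ref{thm:main} we need a way to find one L-space filling. When a longitude has order three, this reduces to a question about a theta curve, that is, a graph with two vertices joined by three edges.

Let $M$ be a rational homology solid torus containing a three-holed sphere $P$ whose boundary consists of three coherently oriented copies of $l$. Then $M(l)=N\,\#\,(S^1\times S^2)$ for a rational homology sphere $N$. Cutting $M$ along $P$ gives the exterior $X$ of a theta curve in $N$. We make $X$ a sutured manifold by placing one suture around each edge.

\begin{prop}\label{prop:theta}
If $N$ is an L-space and $\dim SFH(X)\leq|H_1(N)|$, then $M$ is a generalized solid torus.
\end{prop}

\begin{proof}
Let $k=|H_1(N)|$, choose $\mu$ with $\mu\cdot l=1$, and let $K$ be the core of $Z=M(\mu)$. The torsion subgroup of $H_1(M)$ has order $3k$, so $|H_1(Z)|=9k$. By Theorem \ref{thm:main} it is enough to show that $Z$ is an L-space.

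The group $\hfk(K)$ has a $\Z/2$ grading, and two rational Maslov gradings $\gr_w$ and $\gr_z$, one for each basepoint. Its symmetric Alexander grading is $A=\frac12(\gr_w-\gr_z)$, and the meridian shifts $A$ by one; see \cite[Section 2]{HL}. Let $C_a$ be the summand with $A=a$. The rational Seifert surface $P$ meets $\mu$ three times, and $(3-\chi(P))/6=2/3$. So the genus bound \cite[Theorem 2.2]{NW} and the surface decomposition theorem \cite[Theorem 1.3]{Juh} give
\begin{equation}\label{eq:top}
C_a=0\ \text{ for } |a|>2/3,\qquad C_{2/3}\cong SFH(X).
\end{equation}

The infinite cyclic cover of $M(l)$ has trivial rational $H_1$, and its rational $H_2$ is generated by the capped-off surface $P$. Removing three lines from it gives the infinite cyclic cover of $M$, whose rational first homology is therefore $\Q[t]/(1+t+t^2)$. The Euler characteristic of $\hfk(K)$ is $1-[\mu]$ times the Turaev torsion \cite[Proposition 2.1]{RR}. Its image in one variable is thus a multiple of $(1+t+t^2)^2$. As the total Euler characteristic is $9k$,
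\begin{equation}\label{eq:chi}
\sum_a\chi(C_a)\,t^{3a}=k\,(t^{-2}+2t^{-1}+3+2t+t^2).
\end{equation}
By hypothesis $\dim C_{2/3}\leq k$. Hence $C_{2/3}$ is supported in even grading, and by symmetry so is $C_{-2/3}$.

The residue of $A$ in $\frac13\Z/\Z$ depends only on the $\mathrm{Spin}^c$ structure on $Z$. It is unchanged by adding $[K]$, because $l\cdot P=0$, so it does not matter which basepoint defines the $\mathrm{Spin}^c$ structure. Write $\hfhat(Z)=V_0\oplus V_1\oplus V_2$, where $V_j$ corresponds to the residue $j/3$. Each $V_j$ has Euler characteristic $3k$, and we must show that each has dimension $3k$.

\medskip\noindent\emph{The summands $V_1$ and $V_2$.}
Let $C=C_{2/3}\oplus C_{-1/3}$. Forgetting $z$ gives a differential $d_w:C_{2/3}\to C_{-1/3}$ that lowers $\gr_w$ by one. Its homology, graded by $\gr_w$, is $V_2$. Forgetting $w$ gives a differential $d_z:C_{-1/3}\to C_{2/3}$ that lowers $\gr_z$ by one. Its homology, graded by $\gr_z$, is again $V_2$. Both differentials reverse the $\Z/2$ grading.

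For a space with a $\Z/2$ grading and a rational grading, let $\Gamma$ be the sum of the rational gradings of the even elements of a homogeneous basis, minus the corresponding sum for the odd elements. Since $C_{2/3}$ is even, each pair cancelled by $d_w$ contributes $+1$ to $\Gamma(C,\gr_w)$, and each pair cancelled by $d_z$ contributes $-1$ to $\Gamma(C,\gr_z)$. Thus
\[\Gamma(C,\gr_w)=\Gamma(V_2)+\operatorname{rk}d_w,\qquad \Gamma(C,\gr_z)=\Gamma(V_2)-\operatorname{rk}d_z.\]
Subtracting, and using \eqref{eq:chi}, we get
\[\operatorname{rk}d_w+\operatorname{rk}d_z=2\left(\tfrac23\cdot k-\tfrac13\cdot 2k\right)=0.\]
So both differentials vanish. The odd part of $V_2$ is therefore isomorphic to the odd part of $C_{-1/3}$, whether we grade the latter by $\gr_w$ or by $\gr_z=\gr_w+2/3$. A finite-dimensional graded space that is isomorphic to a nontrivial shift of itself is zero. Hence $V_2$ is even, and has dimension $3k$. The same argument, with $w$ and $z$ exchanged, applies to $V_1$.

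\medskip\noindent\emph{The summand $V_0$.}
By \eqref{eq:top} we have $\dim V_0\leq\dim C_0$. We bound the latter using twisted coefficients, in the manner of \cite{ALL}.

The invariant $\widehat{CFD}(M)$ splits over $\mathrm{Spin}^c(M)$. The curves of each summand lift to the cylinder $H_1(\partial M;\R)/\langle3l\rangle$, punctured at the lattice points. Draw $l$ horizontally and $\mu$ vertically. Pairing the curves with the vertical arcs between adjacent punctures computes $\hfk(K)$ \cite[Section 4]{HRW2}. Moving an arc horizontally preserves $A$, and moving it vertically by one step changes $A$ by one. So the residue of $A$ is constant on each summand.

Let $\mathcal C$ be the sum of the summands with residue zero. By \eqref{eq:top}, the curves of such a summand, in minimal position, meet the vertical arcs in only one horizontal strip. Each of them is thus homotopic to a nonzero multiple of $l$. Consequently $\mathcal C$ is generated by $C_0$, in a single idempotent, with $\delta(x)=\rho_{12}\otimes\Phi x$ for an invertible map $\Phi$.

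Pair $\mathcal C$ with the solid torus that fills $l$, with coefficients in $\F[t^{\pm1}]$, the group ring of the second relative homology of that solid torus. In the model of \cite[Section 2.1]{ALL}, the only operations that contribute are $m_1(p)=q$ and $m_2(p,\rho_{12})=tq$. The result is the mapping cone of $1+t\Phi$ on $C_0[t^{\pm1}]$. As $\Phi$ is invertible, its homology has dimension $\dim C_0$ over $\F$. By the twisted pairing theorem \cite[Theorem 9.44]{LOT}, this is a summand of $\underline{\hfhat}(M(l);\F[t^{\pm1}])$. Here the generator of $H_2(M(l))$ acts by $t^3$, since it meets the core of the filling three times. Therefore
\[\underline{\hfhat}(M(l);\F[t^{\pm1}])\cong\hfhat(N)\otimes\F[t^{\pm1}]/(1+t^3),\]
which has dimension $3k$. Hence $\dim V_0\leq 3k$.
\end{proof}

The hypothesis of Proposition \ref{prop:theta} is preserved by stacking theta curves end to end, and we use this to build our examples. Geometrically, stacking is the cutting and regluing along thrice-punctured spheres studied by Adams \cite{Adams}.

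For $m\geq3$, let $\Sigma_m$ be the round sphere with $m$ small holes equally spaced along the equator. Let $\varphi$ be the rotation through $2\pi/m$ about the poles, and let $M_m$ be its mapping torus. This manifold is Seifert fibred by the orbits of the suspension flow, and we write $f$ for the fibre slope on its boundary. Let $\theta\subset\Sigma_m$ be the union of three meridians that join the poles and cut $\Sigma_m$ into lunes containing $1$, $1$ and $m-2$ holes. Regard $\theta$ as lying in one level of $M_m$, and let $X_m$ be its exterior. The boundary of $X_m$ consists of $\partial M_m$, two three-holed spheres $R_\pm$ around the poles, and three annuli around the edges.

Given $s\geq1$ and $m_1,\dots,m_s\geq3$, glue $R_+\subset X_{m_i}$ to $R_-\subset X_{m_{i+1}}$ by an orientation-reversing homeomorphism, with indices taken modulo $s$. Choose the gluings so that the $3s$ annuli join to form a single torus $T_0$. Call the result $W=W(m_1,\dots,m_s)$. Its other boundary tori are $T_i=\partial M_{m_i}$. Let $P_0$ be one of the surfaces $R_+$, and for $i\geq1$ let $P_i$ be a level surface of $M_{m_i}$ missing $\theta$. Each $P_i$ is planar, with coherently oriented boundary on $T_i$, and so is non-separating.

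\begin{lemma}\label{lem:WL}
$W$ is a link exterior, and all of its rational homology sphere fillings are L-spaces.
\end{lemma}

\begin{proof}
The mapping tori of the two hemispheres of $\Sigma_m$ are solid tori $J_\pm$. They meet along an annulus whose core is a Seifert fibre, running $m$ times along each. Filling along $f$ attaches a $2$-handle to each of $J_\pm$ along this slope. So $M_m(f)$ is a connected sum of two lens spaces of order $m$, and the summing sphere meets each edge of $\theta$ once.

This sphere cuts $X_m(f)$ into two sutured manifolds. Each has a sutured Heegaard diagram whose surface is $\partial J_\pm$ with three discs removed, one for each edge of $\theta$. There is one $\alpha$ curve, bounding a meridian disc of $J_\pm$ that misses $\theta$, and one $\beta$ curve, along which the $2$-handle is attached. These curves meet $m$ times. So each of the two pieces has sutured Floer homology of dimension at most $m$.

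Let $M$ be obtained from $W$ by filling $T_1,\dots,T_s$ along their fibre slopes. Filling $T_0$ along the slope of $\partial P_0$ restores the edges of the theta curves, and gives $N\,\#\,(S^1\times S^2)$, where $N=M_{m_1}(f)\,\#\cdots\#\,M_{m_s}(f)$. The core of this last filling has infinite order in homology, so $M$ is a rational homology solid torus. The manifold $N$ is an L-space with $|H_1(N)|=\prod_i m_i^2$.

Cutting $M$ along $P_0$ gives a stack $X$ of $2s$ of the sutured manifolds above, glued along horizontal surfaces. The sutured Floer homology of such a stack is the tensor product of those of its pieces \cite[Theorem 4.1]{Ni}. Thus $\dim SFH(X)\leq\prod_i m_i^2$. By Proposition \ref{prop:theta}, $M$ has an L-space filling, and hence so does $W$. In particular $W$ is a link exterior. The surfaces $P_i$ show that it has genus $0$, and Theorem \ref{thm:main} applies.
\end{proof}

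\begin{lemma}\label{lem:WH}
$W$ is hyperbolic.
\end{lemma}

\begin{proof}
Let $F\subset\Sigma_m$ be a regular neighbourhood of $\theta$, and let $G$ be the closure of its complement. Put $I=[-1,1]$. Cutting $X_m$ along a level surface gives $Q\cup(G\times I)$, where $Q$ is the exterior of $\theta\times\{0\}$ in $F\times I$. The manifold $Q$ does not depend on $m$. Its boundary consists of the four three-holed spheres $F\times\{\pm1\}$ and $R_\pm$, together with six annuli. We claim that, once the annuli are removed, $Q$ has a finite-volume hyperbolic metric with totally geodesic boundary.

Identify $F$ with $\Sigma_3$, with $\theta$ placed symmetrically. The reflections in $F\times\{0\}$, in the equator, and in the three great circles containing the edges of $\theta$ generate a group of order $24$ acting on $Q$. A fundamental domain has six faces, and is realized by the following polyhedron in the upper half-space $\{(x,y,h)\mid h>0\}$:
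\[0\leq x\leq1,\quad 0\leq y\leq2,\quad x^2+y^2+h^2\geq4,\quad (x-1)^2+(y-2)^2+h^2\geq1.\]
The faces $y=2$ and $y=0$ correspond to $F\times\{0\}$ and $F\times\{1\}$, and the small hemisphere corresponds to $R_+$. The face $x=0$ lies over the equator, the face $x=1$ lies over a meridian running from the pole to a hole, and the large hemisphere lies over an edge of $\theta$. The last two faces meet at angle $\pi/3$, and all other dihedral angles are $\pi/2$. The polyhedron, a degenerate Lambert cube, has finite volume. Its ideal vertices $\infty$ and $(0,2,0)$ correspond to the annuli. This proves the claim.

Let $W^*$ be $W$ cut along $P_1,\dots,P_s$, and let $\partial_hW^*$ be the union of the resulting copies of these surfaces. Then
\[W^*=\widehat Q\cup\bigcup_{i=1}^s(G_i\times I),\]
where $\widehat Q$ consists of $s$ copies of $Q$ glued cyclically along the surfaces $R_\pm$. Every homeomorphism of thrice-punctured spheres is isotopic to an isometry, and we can choose cusp cross-sections that all have the same circumference. So the metrics fit together to give a complete metric on $\widehat Q$. The double of $W^*$ along $\partial_hW^*$ is therefore a finite-volume hyperbolic manifold with the products $G_i\times S^1$ attached to its cusps.

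It follows that $W^*$ is irreducible and $\partial_hW^*$ is incompressible. Moreover, the characteristic submanifold of the pair $(W^*,\partial_hW^*)$ consists of the products $G_i\times I$ and a collar of $T_0$. By the enclosing property \cite{JS}, every incompressible torus in $W^*$ is parallel to $T_0$. Likewise, every essential annulus in the pair is isotopic to $\gamma\times I$, for some curve $\gamma$ in some $G_i$.

In particular $W$ is irreducible. Let $T\subset W$ be an incompressible torus, meeting $P_1\cup\dots\cup P_s$ minimally. If it misses these surfaces, it is parallel to $T_0$. Otherwise it is a union of vertical annuli, all belonging to a single index $i$. Put $m=m_i$. Following $T$ around, we obtain a curve $\gamma\subset\Sigma_m$ all of whose images $\varphi^j(\gamma)$ can be isotoped off $\theta$.

Suppose that $\gamma$ is not peripheral. Then every $\varphi^j(\gamma)$ is isotopic into the lune with $m-2$ holes, and so does not separate the other two holes from each other. Those two holes are consecutive. Since $j$ is arbitrary, $\gamma$ separates no pair of consecutive holes, which is impossible for an essential curve. So $\gamma$ is peripheral, and $T$ is parallel to $T_i$.

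Thus $W$ is atoroidal. It is not Seifert fibred: the essential surface $P_1$ has negative Euler characteristic and misses $T_0$, so it could be neither vertical nor horizontal. Thurston's hyperbolization theorem for Haken manifolds \cite{Th} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Let $Y$ be a hyperbolic link exterior all of whose rational homology sphere fillings are L-spaces. It has no $T^2\times I$ summand. By Theorem \ref{thm:main}, each $T_i$ bounds a non-separating planar surface with $g_i$ boundary components. This cannot be a disc or an annulus, so $g_i\geq3$.

Conversely, suppose that every $g_i\geq3$. For $s\geq n$, consider $W=W(g_1,\dots,g_n,3,\dots,3)$, with $s$ entries. Fill $T_0$ and $T_{n+1},\dots,T_s$ along long slopes other than their longitudes. By Lemma \ref{lem:WL}, the result is a link exterior with $n$ boundary tori, all of whose rational homology sphere fillings are L-spaces. It still contains the surfaces $P_1,\dots,P_n$, so its longitudes have orders $g_1,\dots,g_n$.

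By Lemma \ref{lem:WH} and Thurston's Dehn filling theorem, this manifold is hyperbolic when the slopes are long enough, and its volume can be made as close as we like to that of $W$. The volume of $W$ tends to infinity with $s$, since $W$ has $s+1$ cusps.
\end{proof}

\end{document}
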